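\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\def\pa{\partial}
\def\pal{\partial_{\rm lin}}
\def\prt{\partial_{\rm prt}}
\def\Free{{\mathbb F}}
\def\sfF{{\sf F}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\BE{{\mathcal E}}
\def\Com{{\mathcal C}om}
\def\oR{\overline R}
\def\tle{\trianglelefteq}

\title[The Getzler--Jones differential]{A closed formula for the differential\\ of the Getzler--Jones operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Markl proved that the free operad on the Fox--Neuwirth cells admits a differential making it a cofibrant $E_\infty$-operad, and asked for a closed formula. We give one, over the integers and with all signs, valid for every cell including the bad ones. It equals the cellular boundary wherever the Getzler--Jones decomposition of the Fulton--MacPherson operad is a CW-complex. For each $h$, it makes the suboperad generated by the cells of configurations in $\RR^h$ a cofibrant $E_h$-operad. We also characterize this differential by a simple vanishing condition.
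\end{abstract}

\maketitle

\noindent{\bf Conventions.}
The ground ring is $\ZZ$. Operads are indexed by finite sets, with no operations of arity $0$ and only the unit in arity $1$. Cofibrancy refers to the model structure of~\cite{BM}. We write $\Free(G)$ for the free operad on $G$. Maps defined on $G$ are equivariant, and a degree $-1$ map $G\to\Free(G)$ is identified with the derivation it generates. Normalized singular chains $C_*(-)$ take topological operads to dg-operads via the shuffle map.

\medskip
\noindent{\bf Motivations and historical overview.}
Getzler and Jones~\cite{GJ} decomposed the Fulton--MacPherson operad $\sfF_h$ into products of Fox--Neuwirth cells. They expected the cellular chains to be a small cofibrant $E_h$-operad, with $n!\,h^{n-1}$ generators in arity $n$. Tamarkin noticed that the decomposition is not a CW-structure, since the boundary of a `bad' cell may cut through another cell of the same dimension, see~\cite{Vo}. Several remedies have been found.

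-- Markl~\cite[Theorem~A]{Ma} kept the generators and treated $h=\infty$. He proved by obstruction theory that the cellular differential, which makes sense below a critical dimension, extends to a cofibrant resolution of $\Com$. He computed it on two bad cells and left a closed formula as an open problem.

-- Batanin~\cite{Ba} showed that the Fox--Neuwirth cells generate a contractible $h$-operad, cellular in the sense of model categories, whose symmetrization is $\sfF_h$. The existence of some quasi-free $E_h$-operad on these generators is implicit in his work, but no differential is computed.

-- Other explicit models use more generators. Fresse~\cite{Fr} proved that the cobar construction of the desuspended dual of the $h$th layer of the Barratt--Eccles operad is an $E_h$-operad. Salvatore~\cite{Sa} found a regular operadic CW-structure on $\sfF_2$ whose chains are the cobar-bar construction of the cactus operad. Bottman~\cite{Bo} built a cellular non-$\Sigma$ operad conjecturally isomorphic to $\sfF_2$.

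-- Hoefel and Solomadin~\cite{HS} recently proved that the compositions of $\sfF_h$ can be deformed into those of a cellular non-$\Sigma$ homotopy operad. This is again an existence result.

The {\bf purpose of this paper} is to solve Markl's problem, on the original generators and for all $h$ at once.

\tableofcontents

\section{Introduction}

The Fox--Neuwirth cells $\mu[T]$ are indexed by barcodes $T$, such as $[1|2||3]$. They span a graded $\Sigma$-module $G$ with generators $g_T$. The barcodes with at most $h$ adjacent bars span $G^h\subset G$. The free operad $\Free(G)$ is spanned by monomials, that is, nested barcodes such as $[[1||3]|2]$. Our formula uses four elementary operators, defined in Section~\ref{s2}.

- $\pal:G\to G$ is the differential of the iterated bar construction.

- $\kappa$ is the $A_\infty$-differential, suitably suspended, on the {\em uniform} barcodes, whose gaps all have the same number of bars. It is zero on the other barcodes.

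- $\oR_a:G\to G$ has degree $+1$. It takes the letter $a$ out of its block and moves it to the right.

- $\pi_a$ projects onto the decomposable monomials whose first letter is $a$.

A planar rooted tree $t$ is either the single vertex $\bullet$ or a list $(t_1,\dots,t_m)$, $m\ge1$, of planar rooted trees. We attach to $t$ the derivation $D_t$ given on the generators with set of letters $I$ by $D_\bullet:=\pal+\kappa$ and
\begin{equation}\label{Dt}
D_{(t_1,\dots,t_m)}:=(-1)^m\sum_{a_1,\dots,a_m\in I}
\pi_{a_1}D_{t_1}\cdots\pi_{a_m}D_{t_m}\;\kappa\;\oR_{a_m}\cdots\oR_{a_1}.
\end{equation}
Thus $D_t$ is an explicit expression in the four operators, read off from $t$. Put $\sfF:=\bigcup_h\sfF_h$.

\begin{theoremA}
The sum over all planar rooted trees
\begin{equation}\label{main}
\pa:=\sum_t D_t
\end{equation}
is finite on each generator and is a differential on $\Free(G)$ with linear part $\pal$. The dg-operad $J:=(\Free(G),\pa)$ has the following properties.
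\begin{itemize}
\item[(i)] Each $J_h:=\Free(G^h)$ is closed under $\pa$ and cofibrant. There is a morphism $J\to C_*(\sfF)$ which restricts to a quasi-isomorphism $J_h\to C_*(\sfF_h)$ for every $h\geq1$. In particular, $J$ is a cofibrant resolution of $\Com$.
\item[(ii)] Suppose that $\mu[T]$ lies in a closed union of cells of $\sfF$ which is a CW-complex with these cells. Then $\pa g_T$ is the cellular boundary of $\mu[T]$. This applies to all $T$ below Markl's critical dimension, that is, of arity $n\le3$ or of dimension less than the arity $n$.
\end{itemize}
\end{theoremA}

So (\ref{main}) is a differential of the kind whose existence is asserted in~\cite[Theorem~A]{Ma}. Our second result explains what singles it out. Call a differential {\em admissible} if it has linear part $\pal$, equals $\pal+\kappa$ on uniform barcodes, and sends $g_T$ to monomials lying below $T$ in the complete graph order of Subsection~\ref{order}. Call it {\em normalized} if, moreover, the first letter of each decomposable monomial in the differential of $g_T$ has more bars on its left than on its right in $T$. Here each end of a barcode counts as infinitely many bars.

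\begin{theoremB}
Formula~(\ref{main}) is the only normalized admissible differential. Every admissible differential is conjugate to it by an automorphism of $\Free(G)$ which preserves each $\Free(G^h)$ and induces the identity on indecomposables.
\end{theoremB}

Both theorems are proved in Section~\ref{s4}. In Section~\ref{s5} we evaluate the formula on the hexagon and on a bad cell, and give explicit quasi-isomorphisms to the layers of the Barratt--Eccles operad. We do not claim that~(\ref{main}) is free of cancellations, nor that it comes from a CW-structure on $\sfF_h$ itself.

Several ideas are borrowed. The complete graph order is due to Berger~\cite{Be}. It was applied to $\sfF_h$ in~\cite{KS,Ba} and to cofibrant models in~\cite{Fr}. Removing the choices from an acyclic models argument by a preferred contraction is classical, and is developed systematically in~\cite{BrM}. Expanding a quadratic recursion over planar trees is the usual device of homotopy transfer. The specific ingredient here is the contraction $R_a$, with $a$ chosen according to the output monomial, together with the fact that its iteration stops at uniform barcodes.

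\section{Barcodes, monomials and the four operators}\label{s2}

\subsection{The generators}
A {\em barcode} on a set $I$ of $n\ge2$ letters is an expression
\[
T=[\,i_1\,|^{w_1}\,i_2\,|^{w_2}\cdots|^{w_{n-1}}\,i_n\,],
\]
where $i_1,\dots,i_n$ is an ordering of $I$ and $|^w$ is a {\em gap} of $w\geq1$ bars. Its {\em height} is $\max w_k$, and $\dim T:=\sum w_k-1$.

A {\em block of level $k\geq1$}, or $k$-block, is a maximal segment of $T$ whose inner gaps have fewer than $k$ bars. The $1$-blocks are the letters, and above the height the only block is $I$. Blocks of different levels are regarded as distinct. Each $k$-block is a {\em child} of a unique $(k+1)$-block, and children of the same block are {\em siblings}. The blocks are the edges of the tree with levels used in~\cite{Ba,Ma}.

Take $H$ at least the height of $T$. An {\em orientation} $\omega$ of $T$ is a wedge product, in some order, of all blocks of levels $\le H$, treated as anticommuting symbols. When $H$ is increased, the new block is appended on the right. The group $G(I)$ is generated by the pairs $(T,\omega)$, in degree $\dim T$, subject to $(T,-\omega)=-(T,\omega)$. We write $g_T$ for either generator.

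Let $B,B'$ be consecutive siblings of level $\ge2$, with $B$ on the left. Merge them into one block $B''$, whose children are a shuffle of those of $B$ and $B'$, and call the result $T'$. The differential $\pal$ is the sum, over all such pairs and shuffles, of the terms
\begin{equation}\label{lin}
(T,\ B\wedge B'\wedge\eta)\longmapsto(T',\ B''\wedge\eta).
\end{equation}

Let $c^h_n$ be the uniform barcode $[1|^h2|^h\cdots|^hn]$ with orientation $X_2\wedge\dots\wedge X_n\wedge X_1$, where $X_i$ is the product of the blocks $\{i\}$ of levels $1,\dots,h$, in this order. Put
\begin{equation}\label{kappa}
\kappa(c^h_n):=\sum_{\substack{p+q=n+1\\ p,q\ge2}}\ \sum_{i=1}^p(-1)^{h(q-1)(p-i)+h(p-1)-1}\,c^h_p\circ_ic^h_q,
\end{equation}
and let $\kappa$ vanish on non-uniform barcodes.

\subsection{The complete graph order}\label{order}
Up to signs, $\Free(G)(I)$ has a basis of {\em monomials}. These are rooted trees with leaves $I$ and a barcode on the inputs of each vertex. We write them with nested brackets, which orders the letters. A monomial has $n-1$ gaps in total, and its dimension is the number of bars minus the number of vertices.

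For letters $i\ne j$ of a monomial $M$, consider the vertex where their paths to the root meet. Let $w$ be the largest number of bars in a gap of that vertex lying between $i$ and $j$. The {\em type} $M_{ij}$ is $w$ if $i$ precedes $j$, and $-w$ otherwise. For non-zero integers, write $u\tle u'$ if $u=u'$ or $|u|<|u'|$.

For a barcode $T$, write $M\preceq T$ if $M_{ij}\tle T_{ij}$ for all $i\neq j$. For a monomial $L$, write $M\preceq L$ if $M$ arises by substituting, for the barcode $T_v$ at each vertex of $L$, a monomial $\preceq T_v$. This implies $M_{ij}\tle L_{ij}$, so $\preceq$ is transitive. It is antisymmetric because substitution never decreases the number of vertices and a barcode is determined by its types. Only finitely many monomials lie below a given one. The terms $T'$ of~(\ref{lin}) satisfy $T'\prec T$.

\begin{lemma}\label{uniform}
Let $T$ be uniform and $M\preceq T$ decomposable. Then $\dim M\le\dim T-1$, with equality precisely for the monomials of $\kappa(g_T)$. These are maximal among the monomials $\prec T$.
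\end{lemma}

\begin{proof}
If $T$ has height $h$, each gap of $M$ has at most $h$ bars. This gives the inequality. Equality means that $M$ has two vertices and $h$ bars in every gap, and then $M\preceq T$ means that $M$ and $T$ have the same types. A monomial between them has these types too, and at most two vertices, so it is $M$ or $T$.
\end{proof}

\subsection{The operators $R_a$}
A letter $a$ is {\em leading} in $T$ if it has more bars on its left than on its right, the ends counting as $\infty$. Suppose this is so, and let $k$ be the number of bars on its right. Then the $k$-block $\{a\}$ is the first, but not the only, child of a $(k+1)$-block $Q_0$. Let $Q_1,\dots,Q_r$ be the siblings to the right of $Q_0$. Form $T_j$ by removing $a$ from $Q_0$ and inserting a new $(k+1)$-block $A=\{a\}$ as the sibling immediately after $Q_j$. The old blocks of $T$ are then identified with the blocks of $T_j$ other than $A$.

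\begin{definition}
If $a$ is leading in $T$, put
\[
R_a(T,\omega):=-\sum_{j=0}^r(T_j,\ A\wedge\omega).
\]
Otherwise put $R_a(T,\omega):=0$. Let $\oR_a$ equal $R_a$ on non-uniform barcodes and $0$ on uniform ones.
\end{definition}

For instance, $R_1[1|2||3]=\pm[2||1||3]\pm[2||3||1]$. Let $Z_a\subset G(I)$ be spanned by the barcodes with exactly one bar on the left of $a$.

\begin{lemma}\label{contr}
One has $R_a^2=0$, and $\pal R_a+R_a\pal-\mathrm{id}$ takes values in $Z_a$. The subgroup $Z_a+\operatorname{Im}R_a$ is the span of the barcodes in which $a$ is not leading.
\end{lemma}

\begin{proof}
Let $(S,\eta)$ be an oriented barcode on $I\setminus\{a\}$; here we allow a single letter. Let $P$ be a block of $S$ of level $k+1\ge2$, with children $C_1,\dots,C_r$. For $0\le i\le r$, let $\langle P,i\rangle$ be obtained by inserting $\{a\}$ as a child of $P$ after the first $i$ children. Orient it by $A_k\wedge\dots\wedge A_1\wedge\eta$, where $A_l$ is the new $l$-block $\{a\}$. Every barcode on $I$ arises exactly once in this way. The letter $a$ is leading if and only if $i=0$, and $Z_a$ corresponds to $k=1$, $i>0$. For $k\ge2$ the definition reads
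\begin{equation}\label{R}
R_a\langle C_i,0\rangle=-\sum_{j=i}^r\langle P,j\rangle,\qquad 1\le i\le r.
\end{equation}
This proves $R_a^2=0$ and the last assertion.

Write $\pal=d'+d''$, where $d'$ merges $A_k$ with a neighbor and $d''$ merges two blocks of $S$. Put $E(C):=\sum_j\langle C,j\rangle$ for a block $C$ of level $\geq2$, and $E(C):=0$ for a $1$-block. By~(\ref{lin}),
\[
d'\langle P,i\rangle=E(C_{i+1})-E(C_i),
\]
where terms with non-existent $C_0$ or $C_{r+1}$ are omitted. Applying this to~(\ref{R}) gives a telescoping sum, so $d'R_a\langle C,0\rangle=E(C)$ for each block $C$ of level $\ge2$. For $k\ge2$ we also get
\[
R_ad'\langle P,0\rangle=-\sum_{j\ge1}\langle P,j\rangle,\qquad
R_ad'\langle P,i\rangle=\langle P,i\rangle\quad(i>0).
\]
Hence $d'R_a+R_ad'$ is the identity on $\langle P,i\rangle$ for $k\ge2$. For $k=1$ it sends $\langle P,0\rangle$ to $E(P)$ and the other $\langle P,i\rangle$ to zero, which is the identity modulo $Z_a$.

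It remains to show that $d''R_a+R_ad''=0$. If $i>0$, then $a$ is not leading in any term of $d''\langle P,i\rangle$, so both composites vanish. On $\langle P,0\rangle$, both are sums over the same pairs: a term $S'$ of $\pal(S,\eta)$, and a position for $\{a\}$ in $S'$ as a sibling to the right of the $(k+1)$-block containing $P$.

Each pair occurs once in $R_ad''$, because $a$ is leading in exactly one term of $d''\langle P,0\rangle$ lying over $S'$. Each occurs once in $d''R_a$, because the position in $S$ is forced: it follows the last of $P$ and its siblings which precedes $a$ in the result. Finally, $d''$ passes $k$ symbols $A_l$ in the first composite and $k+1$ in the second, so the signs are opposite.
\end{proof}

\begin{lemma}\label{support}
Let $M$ be a monomial with first letter $a$. Then $M\not\preceq T$ for $g_T\in Z_a$. If $M\preceq T_j$ for a term $T_j$ of $R_ag_T$, then $M\preceq T$.
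\end{lemma}

\begin{proof}
We have $M_{ab}>0$ for all $b\neq a$. If $g_T\in Z_a$, then $T_{ab}=-1$ for some $b$, which proves the first claim. The types of $T$ and $T_j$ differ only on the pairs $(a,b)$ with $b\in Q_0\cup\dots\cup Q_j$. There $(T_j)_{ab}=-(k+1)$ and $T_{ab}\in\{k,k+1\}$. So $M\preceq T_j$ forces $0<M_{ab}\le k$, whence $M_{ab}\tle T_{ab}$.
\end{proof}

\begin{lemma}\label{stop}
If $T$ has $n$ letters and height $h$, then $\oR_{a_m}\cdots\oR_{a_1}g_T=0$ whenever $m+\dim T\ge(h+1)(n-1)$.
\end{lemma}

\begin{proof}
Consider the barcodes $[\,S\,|^{h+1}b_1|^{h+1}\cdots|^{h+1}b_l\,]$, where $l\ge0$, the $b_i$ are letters, and $S$ is a letter or a barcode of height $\le h$. They include $T$ and have dimension $<(h+1)(n-1)$. As $\oR_a$ has degree $+1$, it suffices to show that it preserves their span.

If $S$ is a letter, the barcode is uniform and is killed. Otherwise, a leading letter $a$ lies in $S$ and has $k\le h$ bars on its right. If $k<h$, it moves inside $S$. If $k=h$, it leaves $S$ and becomes one more $b_i$.
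\end{proof}

\section{Admissible differentials}\label{s3}

Let $\Free^{\ge2}(G)$ denote the decomposables. A map $x:G(I)\to\Free^{\ge2}(G)(I)$ is {\em carried} if each $x(g_T)$ is a combination of monomials $\preceq T$. It is {\em normalized} if, in addition, the first letter of each of these monomials is leading in $T$. Put
\[
s(x):=\sum_{a\in I}\pi_a\,x\,R_a .
\]

\begin{lemma}\label{s}
If $x$ is carried, then so is $s(x)$, and
\[
s(s(x))=0,\qquad x=s(x\pal)+s(x)\pal .
\]
Moreover, $x$ is normalized if and only if $s(x)=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{support}, $s(x)$ is carried and $\pi_ax$ vanishes on $Z_a$. The $\pi_a$ are orthogonal projections whose sum is the identity on decomposables. So $s(s(x))=\sum_a\pi_axR_a^2=0$, and Lemma~\ref{contr} gives $x=\sum_a\pi_ax(\pal R_a+R_a\pal)$. Finally, $s(x)=0$ means that each $\pi_ax$ vanishes on $Z_a+\operatorname{Im}R_a$, and Lemma~\ref{contr} identifies this subgroup.
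\end{proof}

Let $G_{\le N}$ be the part of $G$ of arity $\le N$, where $N\le\infty$.

\begin{definition}
A differential on $\Free(G_{\le N})$ is {\em admissible} if it has the form $\pal+\prt$, where $\prt$ is a carried map to the decomposables which equals $\kappa$ on uniform barcodes. It is {\em normalized} if $\prt$ is.
\end{definition}

An admissible differential sends every monomial $M$ to a combination of monomials $\prec M$.

\begin{proposition}\label{formula}
The sum~(\ref{main}) is finite on each generator. Every normalized admissible differential on $\Free(G)$ equals this sum.
\end{proposition}

\begin{proof}
We prove both claims by induction on the arity $n$. In arity $2$ we have $\kappa=0$ and there are no decomposables, so both are clear.

Evaluate~(\ref{Dt}) on a fixed $g_T$ of arity $n\geq3$. Lemma~\ref{stop} bounds $m$. Each $D_{t_i}$ acts on decomposable monomials on $I$ of bounded dimension. There are finitely many of these, and their vertices have arity $<n$. By induction only finitely many $t_i$ contribute.

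Now let $\delta=\pal+x$ be normalized and admissible. The decomposable part of the equation $\delta^2=0$ on $G(I)$ is $x\pal+\delta x=0$. Since $s(x)=0$, Lemma~\ref{s} gives $x=s(x\pal)=-s(\delta x)$. We use this on non-uniform barcodes, and $x=\kappa$ on uniform ones. Together these read
\begin{equation}\label{rec}
x=\kappa-\sum_{a\in I}\pi_a\,\delta\,x\,\oR_a .
\end{equation}
Substitute~(\ref{rec}) into itself repeatedly. By Lemma~\ref{stop} the remainder eventually vanishes on any given generator, so
\[
x=\sum_{m\ge0}(-1)^m\sum_{a_1,\dots,a_m}\pi_{a_1}\delta\cdots\pi_{a_m}\delta\;\kappa\;\oR_{a_m}\cdots\oR_{a_1}.
\]
Every $\delta$ here acts on decomposables, hence only on generators of arity $<n$, where it equals $\sum_tD_t$. Expanding gives~(\ref{main}) in arity $n$.
\end{proof}

\begin{proposition}\label{gauge}
Let $\delta$ be an admissible differential on $\Free(G_{\le N})$, and let $3\le n\le N$. There is a carried map $\varphi$ of degree $0$ on $G(n)$ with the following property. Let $\Phi$ be the automorphism given by $g\mapsto g+\varphi(g)$ in arity $n$ and by the identity on the other generators. Then $\Phi^{-1}\delta\Phi$ is admissible, is normalized in arity $n$, and equals $\delta$ in lower arities.
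\end{proposition}

\begin{proof}
By Lemma~\ref{uniform}, every carried map $\varphi$ of degree $0$ vanishes on uniform barcodes. So does $\varphi\pal$. Indeed, for uniform $T$, a monomial of $\varphi\pal g_T$ has dimension $\dim T-1$ and is not maximal among those $\prec T$, which that lemma excludes.

Write $\delta=\pal+x$ in arity $n$. In this arity,
\[
\Phi^{-1}\delta\Phi=\pal+x',\qquad x':=x+\delta\varphi-\varphi\pal .
\]
So $x'$ is carried and equals $\kappa$ on uniform barcodes. In higher arities, admissibility persists because $\Phi^{-1}$ fixes uniform generators and changes a monomial only by smaller ones.

It remains to arrange that $s(x')=0$. Put $\varphi_1:=s(x)$ and $\varphi_{m+1}:=s(\delta\varphi_m)$. These maps are carried and of degree $0$, so they vanish on uniform barcodes. Consequently
\[
\varphi_1=\sum_a\pi_ax\oR_a,\qquad\varphi_{m+1}=\sum_a\pi_a\delta\varphi_m\oR_a .
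\]
By Lemma~\ref{stop}, $\varphi:=\sum_m\varphi_m$ is finite on each generator. It satisfies $\varphi=s(x+\delta\varphi)$. Lemma~\ref{s} now gives $s(\varphi)=0$, and then $s(\varphi\pal)=\varphi$. Therefore $s(x')=\varphi-\varphi=0$.
\end{proof}

\section{Relation to the Fulton--MacPherson operad}\label{s4}

We have not yet shown that an admissible differential exists. We obtain one from configuration spaces.

\subsection{Cells and incidence numbers}
Embed $\RR^h\subset\RR^{h+1}$ by appending a zero coordinate. A non-zero vector has {\em type} $\pm w$ if its last non-zero coordinate is the $w$th and has sign $\pm$. The vectors of type $u$ form a relatively open half-space. Its closure consists of $0$ and the vectors of types $u'\tle u$.

For a barcode $T$ of height $\le H$, let $C_T\subset(\RR^H)^I$ consist of the configurations $(x_i)$ in which each $x_j-x_i$ has type $T_{ij}$. The points of a $k$-block $B$ have a common $k$th coordinate $x_B$. The $x_B$ are coordinates on the convex cone $C_T$, subject only to $x_B<x_{B'}$ for consecutive siblings. So $\omega$ orients $C_T$, if we read $B$ as $dx_B$.

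The quotient $\mu[T]$ of $C_T$ by translations and dilations is an open ball of dimension $\dim T$. We give it the orientation $o$ determined by
\[
\omega=o\wedge dr\wedge dz_1\wedge\dots\wedge dz_H,
\]
where $r$ is the scale and $z$ is the position of one of the points. This does not depend on $H$.

If $T'\prec T$ are barcodes, then $C_{T'}$ lies in the boundary of $C_T$, so $\dim T'<\dim T$. Define the {\em complexity} of a barcode as the pair (arity, dimension), ordered lexicographically. Then every vertex of a monomial $\prec T$ has smaller complexity than $T$.

We use the following standard properties of $\sfF_h$, see~\cite{GJ,Si} and~\cite[Chapter~5]{LV}.

- $\sfF_h(I)$ is a compact semialgebraic manifold with corners. Its interior is the configuration space modulo translations and dilations. The compositions are semialgebraic embeddings, and as an operad of sets $\sfF_h$ is freely generated by the interiors.

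- Replacing points of a configuration by $\varepsilon$-scaled configurations tends to the operadic composite as $\varepsilon\to0$. For a single insertion, this gives local collar coordinates along the corresponding open face.

- The direction $\theta_{ij}$ from $x_i$ to $x_j$ extends to a continuous semialgebraic map $\sfF_h(I)\to S^{h-1}$. On a composite, it is computed at the vertex where $i$ and $j$ meet.

It follows that $\sfF$ is the disjoint union of the cells $\mu[M]=\prod_v\mu[T_v]$, indexed by the monomials, and that $\theta_{ij}$ has type $M_{ij}$ on $\mu[M]$. This is the Getzler--Jones decomposition.

For a set $X$ of monomials, let $J_X$ be its span and $\sfF_X$ the union of its cells. The set $\sfF_{\preceq T}$ is defined by closed semialgebraic conditions on the $\theta_{ij}$, and $\sfF_{\preceq M}$ is the image of $\prod_v\sfF_{\preceq T_v}$. So $\sfF_X$ is compact and semialgebraic for every finite down-set $X$. Compact semialgebraic pairs are triangulable. Therefore, if $M$ is maximal in $X$, then $H_*(\sfF_X,\sfF_{X\setminus M})$ is the Borel--Moore homology of $\mu[M]$. It is a copy of $\ZZ$ in degree $\dim M$, generated by the orientation class.

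Let $M$ be maximal in $Y:=\{N;\ N\prec T\}$, with $\dim M=\dim T-1$. The connecting map
\[
H_*(\sfF_{\preceq T},\sfF_Y)\longrightarrow H_{*-1}(\sfF_Y,\sfF_{Y\setminus M})
\]
is multiplication by an integer, the {\em incidence number} of $T$ and $M$. If $\mu[M]$ is locally the boundary of $\mu[T]$, this number is the sign comparing its orientation with the boundary orientation, outward normal first.

\subsection{Geometric differentials}
Consider the free operad on all generators, or on an initial segment of them with respect to complexity.

\begin{definition}
A {\em geometric pair} on this operad consists of a differential $\delta$ and a morphism of dg-operads $f$ to $C_*(\sfF)$, such that for every generator $g_T$ one has $\delta g_T\in J_{\prec T}$, and $f(g_T)$ is a chain in $\sfF_{\preceq T}$ representing the orientation class in $H_*(\sfF_{\preceq T},\sfF_{\prec T})$.
\end{definition}

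\begin{lemma}\label{qis}
Let $(\delta,f)$ be a geometric pair. Then $f:J_X\to C_*(\sfF_X)$ is a quasi-isomorphism for every finite down-set $X$ of monomials in its domain. If $M$ is maximal among the monomials $\prec T$ and $\dim M=\dim T-1$, then the coefficient of $M$ in $\delta g_T$ is the incidence number.
\end{lemma}

\begin{proof}
For a monomial $M$ we have $\delta M\in J_{\prec M}$. The chain $f(M)$ is the image of the cross product of the chains $f(g_{T_v})$, so it lies in $\sfF_{\preceq M}$ and represents the orientation class of $\mu[M]$. For $M$ maximal in $X$, the map $J_X/J_{X\setminus M}\to C_*(\sfF_X,\sfF_{X\setminus M})$ is thus a quasi-isomorphism. The first claim follows by induction on $|X|$ and the five lemma. The second is the naturality of the connecting map.
\end{proof}

\begin{lemma}\label{adm}
If $(\delta,f)$ is a geometric pair on $\Free(G_{\le N})$, then $\delta$ is admissible.
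\end{lemma}

\begin{proof}
A barcode $T'\prec T$ of dimension $\dim T-1$ is maximal among the monomials $\prec T$. Its cone is open in a facet $x_B=x_{B'}$ of $C_T$, so $T'$ is one of the terms of~(\ref{lin}). We have $dx_B\wedge dx_{B'}=d(x_B-x_{B'})\wedge dx_{B'}$, and $x_B-x_{B'}$ increases outwards. So the incidence number is the sign in~(\ref{lin}), and the linear part of $\delta$ is $\pal$.

By Lemma~\ref{uniform}, it remains to compute the incidence number of $c^h_n$ and $c^h_p\circ_ic^h_q$. Let $o_n$ be the orientation of $\mu[c^h_n]$, and $\Xi_k$ the standard volume form in the variable $x_{k+1}-x_k\in\RR^h$. Our conventions give $o_n\wedge dr=\Xi_1\wedge\dots\wedge\Xi_{n-1}$. Near the face, $q-1$ of these differences belong to the inserted configuration, whose relative scale is $\varepsilon$. Move their forms past the $p-i$ that follow, and put $e:=h(q-1)(p-i)$. Up to positive factors we obtain
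\begin{align*}
o_n\wedge dr&=(-1)^{e}\,o_p\wedge dr\wedge o_q\wedge d\varepsilon\\
&=(-1)^{e+\dim c^h_p}\,(-d\varepsilon)\wedge o_p\wedge o_q\wedge dr .
\end{align*}
Since $-\varepsilon$ increases outwards and $\dim c_p^h=h(p-1)-1$, this is the sign in~(\ref{kappa}).
\end{proof}

\begin{proposition}\label{exist}
There is a geometric pair on $\Free(G)$ whose differential is normalized.
\end{proposition}

\begin{proof}
Suppose such a pair $(\delta,f)$ has been constructed in arities $<n$. We extend it to arity $n$ by induction on the dimension. The symmetric group permutes barcodes freely, so it suffices to treat one $T$ in each orbit.

Choose a chain $c$ in $\sfF_{\preceq T}$ representing the relative orientation class. Its boundary $dc$ is a cycle in $\sfF_{\prec T}$. The pair is already defined on $J_{\prec T}$. By Lemma~\ref{qis}, there are a cycle $y\in J_{\prec T}$ and a chain $b$ in $\sfF_{\prec T}$ with $dc=f(y)+db$. Put $\delta g_T:=y$ and $f(g_T):=c-b$.

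This gives a geometric pair on $\Free(G_{\le n})$, admissible by Lemma~\ref{adm}. For $n=2$ it is trivially normalized. For $n\ge3$, replace it by $(\Phi^{-1}\delta\Phi,f\Phi)$, with $\Phi$ as in Proposition~\ref{gauge}. The new pair is still geometric because $\varphi(g_T)\in J_{\prec T}$. It is normalized, and it is unchanged in arities $<n$.
\end{proof}

\subsection{Proof of Theorem A}
Let $(\delta,f)$ be the pair of Proposition~\ref{exist}. By Lemma~\ref{adm} and Proposition~\ref{formula}, $\delta$ equals the locally finite sum~(\ref{main}). So $\pa$ is a normalized admissible differential.

(i) The monomials on $I$ with at most $h$ bars in each gap form a finite down-set $X$, with $J_X=J_h(I)$ and $\sfF_X=\sfF_h(I)$. Hence $J_h$ is closed under $\pa$, and $f:J_h\to C_*(\sfF_h)$ is a quasi-isomorphism by Lemma~\ref{qis}. The generators span free $\Sigma$-modules, and $\pa g_T$ involves only generators of smaller complexity. So $J_h$ and $J$ are built by successive cell attachments and are cofibrant. Since $\sfF_h(I)$ is $(h-2)$-connected, the composite $J\to C_*(\sfF)\to\Com$ is a quasi-isomorphism.

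(ii) Write $N\to L$ if $\mu[N]$ meets the closure of $\mu[L]$. This relation is preserved by substitution into a vertex, since the compositions are continuous. We claim that if $N\preceq L$, then $N$ is joined to $L$ by a chain of arrows.

We use induction on the arity. Working one vertex at a time, we may assume that $L$ is a barcode. Let $S$ be the barcode at the root of $N$, and let $p$ send each letter to the input of $S$ above which it lies. Choose $y\in C_L$ and $z\in C_S$. Since $N\preceq L$, each vector $z_{p(j)}-z_{p(i)}$ lies in the closed half-space of type $L_{ij}$. So the configuration $(z_{p(i)}+\varepsilon y_i)_i$ lies in $C_L$ for all $\varepsilon>0$. As $\varepsilon\to0$ it converges to a point of $\mu[L']$, where $L'$ is obtained by inserting into $S$ the restrictions of $L$ to the fibers of $p$. Thus $L'\to L$. Each branch of $N$ is $\preceq$ the corresponding restriction, so induction joins $N$ to $L'$. This proves the claim.

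Now let $\mu[T]$ lie in a CW-complex as in~(ii). If $L$ is a cell of this complex and $N\to L$ with $N\ne L$, then $N$ is also a cell of it, and $\dim N<\dim L$. By the claim, $\sfF_{\preceq T}$ is a subcomplex, on which the dimension is strictly increasing with respect to $\prec$. So every $M\prec T$ of dimension $\dim T-1$ is maximal among the monomials $\prec T$. By Lemma~\ref{qis}, its coefficient in $\pa g_T$ is the incidence number, which is the cellular one.

Finally, by~\cite[Proposition~14]{Ma}, the cells whose vertices are all below the critical dimension form a regular CW-complex closed in $\sfF$. This gives the last assertion.\qed

\subsection{Proof of Theorem B}
We have seen that $\pa$ is normalized and admissible, and uniqueness is Proposition~\ref{formula}. Given any admissible differential, apply Proposition~\ref{gauge} with $N=\infty$ for $n=3,4,\dots$ in turn. The $n$th automorphism is the identity in arities $<n$, so the infinite composite is a well-defined automorphism. It conjugates the given differential to a normalized admissible one, hence to $\pa$. Each factor induces the identity on indecomposables, and it preserves every $\Free(G^h)$ because $\varphi$ is carried.\qed

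\section{Some computations}\label{s5}

\subsection{The hexagon}
Write $m:=c^1_2$ and $e:=c^2_2$, so that $\pa e(1,2)=m(1,2)-m(2,1)$. In $T=[1|2||3]$ only the letter $1$ is leading. Orient $T$ so that $R_1g_T=-c^2_3(2,1,3)-c^2_3(2,3,1)$. Both terms are uniform, so only $t=\bullet$ and $t=(\bullet)$ contribute to~(\ref{main}). We have
\[
\kappa R_1g_T=e(e(2,1),3)+e(2,e(1,3))+e(e(2,3),1)+e(2,e(3,1)).
\]
Applying $-\pi_1\pal$ and adding $\pal g_T$ gives
\begin{align*}
\pa g_T={}&-c^1_3(1,2,3)+c^1_3(1,3,2)-c^1_3(3,1,2)\\
&-e(m(1,2),3)+m(e(1,3),2)+m(1,e(2,3)).
\end{align*}
This is the left hexagon of~\cite[Subsection~3.3]{Ma}, where the associator is $-c^1_3$.

\subsection{A bad cell}
Let $T=[1|2|||3|4]$. The boundary of this $4$-cell cuts through the $4$-cell $[[1|||3]|[2|||4]]$, whose facets are
\begin{align*}
A&=[[1||3]|[2|||4]],&A'&=[[3||1]|[2|||4]],\\
B&=[[1|||3]|[2||4]],&B'&=[[1|||3]|[4||2]].
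\end{align*}
Markl~\cite[Subsection~4.2]{Ma} found two possible counterterms, supported on $\{A,B'\}$ and on $\{A',B\}$. Our formula selects the second.

We have $R_1g_T=\pm g_S$ with $S=[2||1|||3|4]$. By~(\ref{rec}), $A$ can occur in $\pa g_T$ only if there is a decomposable $M$ with $A\prec M\preceq S$ whose first letter is leading in $S$, that is, equals $2$ or $3$. These inequalities force $M_{13}>0$, $M_{34}=1$, $M_{24}=3$ and $|M_{12}|\le2$. So the first letter is $2$, and $3$ lies between $2$ and $4$. The only inner bracket of $M$ therefore encloses $\{1,3\}$. The two outer gaps then have $|M_{12}|$ and $|M_{34}|$ bars, contradicting $M_{24}=3$. Hence $A$ has coefficient $0$.

Now take the coefficients in $\pa^2g_T=0$ of the three monomials
\[
[[1||3]|[4||2]],\qquad[[1||3]|[2||4]],\qquad[[3||1]|[4||2]].
\]
No $3$-dimensional monomial $\prec T$ with two vertices contributes. Such a monomial would contain an inner bracket with two bars on $\{1,3\}$ or $\{2,4\}$, which forces single bars in its outer gaps and dimension $2$. The contributions thus come respectively from
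\[
\{A,\,B'\},\qquad\{A,\,B,\,[1|2||3|4]\},\qquad\{A',\,B',\,[3|4||1|2]\},
\]
each with incidence number $\pm1$, by Theorem~A(ii). The two barcodes occur in $\pal g_T$ with coefficient $\pm1$. So $B'$ has coefficient $0$, while $B$ and $A'$ have coefficients $\pm1$.

\subsection{The map to the Barratt--Eccles operad}
The morphism $f$ of Proposition~\ref{exist} involves choices, but there is a comparison map that does not. The Barratt--Eccles operad $\BE$ is spanned by sequences $(\sigma_0,\dots,\sigma_d)$ of linear orders, the degenerate ones being zero. Its suboperad $\BE_h$ is spanned by the sequences in which each pair of letters changes order fewer than $h$ times. It is weakly equivalent to the chains of the little $h$-cubes operad~\cite{Be,BF}. Let $\sigma*(-)$ prepend the order $\sigma$, and let $\sigma_T$ be the order of the letters of $T$.

\begin{proposition}
The rules $\psi(c^1_2):=(12)$ and $\psi(g_T):=\sigma_T*\psi(\pa g_T)$ for $\dim T>0$ define a morphism of dg-operads $\psi:J\to\BE$. It restricts to a quasi-isomorphism $J_h\to\BE_h$ for each $h\ge1$.
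\end{proposition}

\begin{proof}
The operator $\sigma*(-)$ contracts the augmented complex $\BE(I)\to\ZZ$, and $\psi$ respects the augmentations. So $\psi$ is a chain map, by induction on the degree.

Assign to a sequence and a pair $(i,j)$ the type $\pm(1+v)$, where $v$ is the number of changes of order, and the sign is $+$ if $i$ precedes $j$ in $\sigma_0$. The sequences in a composite inherit their types from the factors, just as monomials do. The condition that all types are $\tle T_{ij}$ is preserved by $\sigma_T*(-)$. Since $\pa g_T\in J_{\prec T}$, it holds for $\psi(g_T)$ by induction. Hence $\psi(J_h)\subset\BE_h$.

In arity $2$, $\psi$ sends $c^w_2$ to $\pm$ the alternating sequence of length $w$ starting with $12$, so it is an isomorphism there. By Theorem~A, $H_*(J_h)$ and $H_*(\BE_h)$ are both isomorphic to the homology operad of the little $h$-cubes. This operad is generated in arity $2$ and is free abelian of finite rank in each arity~\cite{Co}. So $H_*(\psi)$ is surjective, and therefore bijective.
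\end{proof}

\section*{Glossary}
\noindent
\begin{tabular}{lll}
$G$, $G^h$ & span of barcodes, resp.\ those of height $\le h$ & Subsection 2.1\\
$\pal$, $\kappa$ & bar differential, uniform part of $\prt$ & (\ref{lin}), (\ref{kappa})\\
$M_{ij}$, $\preceq$ & types, complete graph order & Subsection 2.2\\
$R_a$, $\oR_a$ & contraction, and its truncation & Subsection 2.3\\
$\pi_a$, $D_t$ & projection, summands of $\pa$ & Section 1\\
$\mu[M]$, $\sfF_X$ & Getzler--Jones cell, union of cells & Subsection 4.1
\end{tabular}

\end{document}
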